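\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cG{{\cal G}}
\def\cH{{\cal H}}
\def\cK{{\cal K}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\bH{{\boldsymbol{\cal H}}}
\def\bM{{\boldsymbol{\cal M}}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\sgn}{\mathrm{sgn}\,}
\newcommand{\one}{\mathbf{1}}

\title{Critical correlations, local operations and \\
type III$_1$ factors in quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

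\begin{abstract}
\noindent In a pure ground state of an infinite quantum spin chain, the
observables of a half--line generate a hyperfinite factor. Its type determines
what can be achieved by operations on finitely many spins. It is shown for
translation invariant ground states of arbitrary finite range interactions that
this factor is of type~III$_1$ whenever excitations with energy of order $1/L$
contribute to the correlations across large distances $L$. The condition is
satisfied if a local observable has a conformal scaling limit with bounded
moments. It also holds if there is a conserved charge with finite
compressibility and logarithmic fluctuations. In particular, the ground state of
the spin--$1/2$ Heisenberg antiferromagnet is of type~III$_1$ on a half--line.
So local operations act topologically transitively on its excitations there.
The argument requires no free fermion representation, no Lorentz symmetry and no
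information about reduced density matrices. It derives the modular spectrum from
the positivity of the energy and the Lieb--Robinson bound.
\end{abstract}

\section{Introduction}

The type of the algebra generated by the observables of an infinite quantum
system has an operational meaning. Buchholz and St{\o}rmer \cite{BuSt} studied
the local excitations of a reference state on an increasing family of type~I
factors. They asked when any such excitation can be turned into any other one,
with arbitrary precision, by a local unitary operation. This is possible if the
reference state is pure and, by the theorem of Connes and St{\o}rmer
\cite{CoSt}, if it is of type~III$_1$. It is impossible for the types
III$_\lambda$, $\lambda < 1$ \cite{CoHaSt}. They observed that the two favorable
classes are the ones which are commonly met in physics, and they raised the
problem of recognizing the type from the local excitations. The same
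transitivity has since been found to govern the embezzlement of entanglement
\cite{LuStWeWi}.

In relativistic quantum field theory the type~III$_1$ property is derived from
spacetime symmetries: from lightlike translations \cite{Dr,Lo}, or from boosts
combined with a short distance limit \cite{Fr,BuVe}. On a lattice there are no
such symmetries. We consider here the basic case of this kind, one half of a
spin chain in its ground state.

Let $\cA$ be the C*--algebra of a chain of spins of fixed finite dimension, let
$\cA(I)$ be the subalgebra belonging to the sites in $I \subset \RR$, and let
$\tau_x$, $x \in \ZZ$, be the translations. The dynamics $\alpha_t$ is generated
by the interaction terms $h_x = \tau_x(h)$, where $h = h^* \in \cA([0,R])$.
\textit{Throughout, $\omega$ is a translation invariant pure ground state.} We
identify $\cA$ with its image in the irreducible GNS representation
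$(\cH,\Omega)$ of $\omega$, and denote by $H \geq 0$ the generator of the
dynamics with $H\Omega = 0$. The half--chain algebras
$$ \cM_x \doteq \cA([x,\infty))'' , \quad x \in \ZZ \, , \qquad \cM \doteq \cM_0 \, , $$
are hyperfinite and unitarily equivalent. They are factors since their centers
commute with $\cA$.

If the ground state is unique and $H$ has a gap, then $\cM$ is of type~I, as
Matsui \cite{Ma2} deduced from the area law of Hastings. He also showed that
type~I is excluded for rotation invariant states of half--integer spins
\cite{Ma1}. The consequences of such a failure for entanglement were analyzed by
Keyl, Matsui, Schlingemann and Werner \cite{KeMaScWe}, with the critical XY chain
as an example. The closest result to ours is due to van Luijk, Stottmeister and
Wilming \cite{LuStWi}. They proved that $\cM$ is of type~III$_1$ for critical
chains of free fermions and for spin chains which are equivalent to them. There
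the modular operator is determined by an explicit Toeplitz operator. The case of
interacting chains was left open, and to our knowledge the type has not been
determined for the Heisenberg antiferromagnet.

The absence of a gap does not suffice for type~III$_1$, as the product ground
states of the ferromagnet show. What matters is the relation between distances
and energies. Let $C_0(0,\infty)$ be the space of continuous functions on
$[0,\infty)$ which vanish at $0$ and at infinity. \\[2mm]
\textbf{Definition:} For $\varphi \in C_0(0,\infty)$ and $L \geq 1$ let
$$ \gamma_\varphi(L) \doteq \sup \, |\langle B\Omega, \varphi(LH) \, A\Omega \rangle| \, , $$
where the supremum extends over all $A \in \cA([L,\infty))$ and
$B \in \cA((-\infty,0))$ of norm at most~$1$. The state $\omega$ has
\textit{ballistic correlations} if, for some $\varphi$, the function
$\gamma_\varphi(L)$ does not tend to $0$ as $L \rightarrow \infty$. \\[2mm]
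For $\varphi(E) = e^{-E} - e^{-2E}$ this says that the correlations across the
distance $L$ change when the imaginary time is increased from $L$ to $2L$. It is
a weak form of the statement that the dynamical exponent equals one, and it is
needed only along one sequence of scales. Our main result,
Theorem~\ref{main}, is that \textit{ballistic correlations imply that $\cM$ is
the hyperfinite factor of type~III$_1$.}

The idea of the proof is as follows. On the scale $L$, the half--chain algebras
determine a decreasing family of subspaces of a Hilbert space, hence a position
operator. By the Lieb--Robinson bound the dynamics has a bounded velocity with
respect to this position. If the velocity does not vanish, then the sign of the
frequency of a rapidly oscillating wave packet is fixed by the sign of its wave
number. The operator which determines the modular spectrum then acts on such
packets like the Hilbert transform on a half--line, whose spectrum is a full
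interval. That operator is also behind the free case; the point is that it
arises without any assumption on the nature of the excitations. This part of the
argument is given in Sect.~2. In Sect.~3 we apply it to spin chains. The passage
from the vector $\Omega$ to arbitrary vectors by means of central sequences
follows Fredenhagen \cite{Fr}.

In Sect.~4 we show that ballistic correlations follow from a conformal scaling
limit. They also follow from two static properties of a conserved charge, finite
compressibility and logarithmic fluctuations. In Sect.~5 we verify these
properties for the spin--$1/2$ Heisenberg antiferromagnet, relying on known
results about its loop representation. The article closes with a summary and
outlook.

\section{Velocities and the sign of the energy}

In this section $X$ is a selfadjoint operator on a Hilbert space, not
necessarily separable, with $0 \leq X \leq 1$. Its spectral projections are
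written $\one(X \in I)$. \\[2mm]
\textbf{Definition:} A bounded operator $Y$ has \textit{reach} at most $\ell$ if
$\one(X \in I) \, Y \, \one(X \in J) = 0$ for all intervals $I,J$ whose distance
exceeds $\ell$.

\begin{lemma} \label{bernstein}
If $Y$ has reach at most $\ell$, then $\| [X,Y] \| \leq \ell \, \|Y\|$ and
$\| [X,[X,Y]] \| \leq \ell^2 \|Y\|$.
\end{lemma}
\begin{proof}
Cut $[0,1]$ into intervals $I_j$ of length at most $\varepsilon$. The matrix
elements of
$k \mapsto e^{ikX} \one(X \in I_i) Y \one(X \in I_j) e^{-ikX}$ have Fourier
transforms with support in the closure of $I_i - I_j$. They vanish if the
distance of the intervals exceeds $\ell$. Since $\varepsilon$ is arbitrary, the
matrix elements of $k \mapsto e^{ikX} Y e^{-ikX}$ are bounded functions with
spectrum in $[-\ell,\ell]$. Bernstein's inequality for their first and second
derivatives gives the statement.
\end{proof}

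Now let $V(t) = e^{itD}$ be a continuous unitary group on the same space such
that $V(t)$ has reach at most $c|t|$, for some constant $c$. Its generator
depends linearly on the wave number in the following sense.

\begin{lemma} \label{velocity}
There is a bounded selfadjoint operator $v$ which commutes with $X$, annihilates
the eigenvectors of $X$ and satisfies
\begin{equation} \label{linear}
e^{-ikX} D \, e^{ikX} = D + k v \, , \quad k \in \RR \, .
\end{equation}
If $v = 0$, then $X$ commutes with all $V(t)$.
\end{lemma}
\begin{proof}
By Lemma \ref{bernstein} one has $\| V(t) X V(-t) - X \| \leq c|t|$. Taking the
derivative at $t=0$ between vectors in the domain of $D$, one sees that the form
$i[D,X]$ is bounded. Hence $X$ leaves this domain invariant, and
$v \doteq i[D,X]$ extends to a bounded selfadjoint operator. Integration gives
$$ [X,V(t)] = - \int_0^t \! ds \, V(s) \, v \, V(t-s) \, . $$
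This proves the last statement and shows that $t^{-1}[X,V(t)] \rightarrow -v$
strongly as $t \rightarrow 0$. Since $\| [X,[X,V(t)]] \| \leq c^2 t^2$, it
follows that $[X,v] = 0$. If $P$ projects onto an eigenspace of $X$, then
$P[X,V(t)]P = 0$ and hence $vP = PvP = 0$. Finally,
$D X^n = X^n D - i n X^{n-1} v$ on the domain of $D$. Summing the exponential
series and using that $D$ is closed, one arrives at (\ref{linear}).
\end{proof}

Let $\Gamma$ be a selfadjoint unitary which is equal to $1$ on the range of
$\one(D > 0)$ and to $-1$ on the range of $\one(D < 0)$. Nothing is assumed about
its action on the kernel of $D$. The next proposition exhibits approximate
eigenvectors of the compressions of $\Gamma$ to half--lines. We use the classical
fact that the Fourier multiplier $S = \sgn(-i\,d/dy)$ on $L^2(\RR)$, compressed
to $L^2(0,\infty)$, has spectrum $[-1,1]$. In fact, the Mellin transform turns
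this compression into multiplication by a hyperbolic tangent, cf.\ \cite{KoPi}.

\begin{proposition} \label{packets}
Suppose that $X$ does not commute with all $V(t)$. For any $\mu \in (-1,1)$ and
$\varepsilon > 0$ there are numbers $0 < r - \delta < r + \delta < 1$ and a unit
vector $\zeta$ such that
$$ \one(X > r + \delta) \, \zeta = \zeta \, , \qquad
\| \one(X \geq r - \delta) \, (\Gamma - \mu) \, \zeta \| < \varepsilon \, . $$
\end{proposition}
\begin{proof}
By Lemma \ref{velocity} there are a sign $\sigma$, a number $\eta > 0$ and a unit
vector $\psi$ in the joint spectral subspace where $\sigma v \geq \eta$ and
$\eta \leq X \leq 1 - \eta$. As $|k| \rightarrow \infty$, the operators
$e^{-ikX} (D/k) \, e^{ikX} = D/k + v$ converge to $v$ in the strong resolvent
sense. So the spectral measure of $\sigma D/k$ in the vector $e^{ikX}\psi$
converges weakly to a probability measure on $[\eta,\infty)$. Consequently
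\begin{equation} \label{sign}
\lim_{|k| \rightarrow \infty} \| (\Gamma - \sigma \, \sgn k) \, e^{ikX} \psi \| = 0 \, .
\end{equation}

By the fact quoted above there are $\delta_0 > 0$ and a smooth function $g$ with
compact support in $(\delta_0,\infty)$ such that $\|g\|_2 = 1$ and
$$ \int_{-\delta_0}^\infty \! dy \, |\sigma (Sg)(y) - \mu \, g(y)|^2 < \varepsilon^2/4 \, . $$
We write $g(y) = \int \! dk \, \hat g(k) e^{iky}$. For $s > 0$ and $r \in \RR$ put
$\delta \doteq \delta_0/s$ and
$$ \zeta_r \doteq g(s(X - r)) \, \psi \, , \qquad
\zeta_r' \doteq \sigma \, (Sg)(s(X - r)) \, \psi \, . $$
Then $\one(X > r + \delta) \, \zeta_r = \zeta_r$. The spectral theorem and
Fubini's theorem give
$$ s \! \int \! dr \, \|\zeta_r\|^2 = 1 \, , \qquad
s \! \int \! dr \, \| \one(X \geq r - \delta)(\zeta'_r - \mu \zeta_r) \|^2 < \varepsilon^2/4 \, . $$
Moreover, by Plancherel's theorem in the variable $r$,
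$$ s \! \int \! dr \, \| \Gamma \zeta_r - \zeta'_r \|^2
= 2\pi \! \int \! dk \, |\hat g(k)|^2 \, \| (\Gamma - \sigma \, \sgn k) \, e^{iskX} \psi \|^2 \, , $$
and this tends to $0$ as $s \rightarrow \infty$ in view of (\ref{sign}). Thus one
has for large $s$
$$ \int \! dr \, \| \one(X \geq r - \delta)(\Gamma - \mu) \zeta_r \|^2
< \varepsilon^2 \! \int \! dr \, \|\zeta_r\|^2 \, . $$
So the strict inequality holds between the integrands at some point $r$, and we
normalize the corresponding vector $\zeta_r$. Since $\zeta_r \neq 0$, the
distance of $r$ from $[\eta,1-\eta]$ is of order $1/s$. Hence
$0 < r - \delta < r + \delta < 1$ if $s$ is large.
\end{proof}

\section{Half--chain algebras}

We return to the spin chain. Besides the positivity of $H$, the only dynamical
input is the Lieb--Robinson bound \cite{LiRo,NaOgSi}. There are constants
$C, \kappa, c > 0$ such that
\begin{equation} \label{lr}
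\mathrm{dist} \big( \alpha_t(A), \cM_{x - l} \big) \leq C \, \|A\| \, e^{\kappa(c|t| - l)} \, ,
\qquad A \in \cM_x \, , \ l \in \NN \, .
\end{equation}
The constants do not depend on the support of $A$ because a half--line has a
single boundary point. The bound extends from local operators to $\cM_x$ by
Kaplansky's theorem and the weak compactness of balls.

We also use two general results. The first one is a criterion of Connes
\cite[Thm.~3.3.1]{Co}. A number $\lambda > 0$ belongs to the invariant $S(\cM)$
of a factor $\cM \subset \cB(\cH)$ iff for every unit vector $\Phi \in \cH$ and
every $\varepsilon > 0$ there are $A \in \cM$, $B \in \cM'$ with
\begin{equation} \label{connes}
\|A\Phi\| > 1 \, , \quad \| (\lambda^{1/2} A - B) \Phi \| < \varepsilon \, , \quad
\| (A^* - \lambda^{1/2} B^*) \Phi \| < \varepsilon \, .
\end{equation}
The factor is of type~III$_1$ iff all $\lambda > 0$ belong to $S(\cM)$.

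The second one concerns the ultrapower $\bH$ of $\cH$ along a free ultrafilter on
$\NN$, on which bounded sequences of operators act in the obvious way. Let
$\cN_n \subset \cB(\cH)$ be factors, and let $\cN$ be the von Neumann algebra on
$\bH$ which is generated by the bounded sequences $A_n \in \cN_n$. Then $\cN'$ is
generated by the bounded sequences $B_n \in \cN_n'$. This is Raynaud's
commutation theorem \cite{Ra}, cf.\ also \cite[Sect.~3]{AnHa}. (It is usually
stated for standard representations. One may apply it to the standard algebras
$\cN_n \otimes \cB(\ell^2) \otimes 1$ and cut down by one--dimensional
projections in the two auxiliary factors.)

Since $\Omega$ need not be cyclic or separating for $\cM$, we work with the graph
of the map $A\Omega \mapsto A^*\Omega$. Let
$\cK \doteq \bH \oplus \overline{\bH}$, where the bar denotes the conjugate
space, and put for operators $A$ on $\bH$
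$$ \widehat{A} \doteq (A\Omega, \overline{A^*\Omega}) \in \cK \, , \qquad
\Gamma \doteq 1 \oplus (-1) \, . $$
Here $\Omega$ stands for the constant sequence. The following lemma is a version
of a basic step in Tomita's theory.

\begin{lemma} \label{graph}
Let $\cN$ be a von Neumann algebra on $\bH$. The vectors $\Gamma \widehat{B}$,
$B \in \cN'$, are orthogonal to all $\widehat{A}$, $A \in \cN$. Conversely, let
$(\xi,\overline{\eta})$ be orthogonal to all these $\widehat{A}$, where
$\xi,\eta$ belong to the closure of $\cN\Omega$. Then $(\xi,\overline{\eta})$ is a
limit of vectors $\Gamma \widehat{B}$, $B \in \cN'$.
\end{lemma}
\begin{proof}
One has $\langle \widehat{A}, \Gamma \widehat{B} \rangle
= \langle \Omega, [A^*,B] \Omega \rangle$, which proves the first statement. The
assumption in the second one implies
$\langle A_1 \xi, A_2 \Omega \rangle = - \langle A_1 \Omega, A_2 \eta \rangle$ for
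$A_1,A_2 \in \cN$. Hence $A\Omega \mapsto A\xi$ is a well defined closable
operator on the closure of $\cN\Omega$. Its closure $T$, extended by $0$ to the
orthogonal complement, is affiliated with $\cN'$ and satisfies $T\Omega = \xi$,
$T^*\Omega = -\eta$. The operators $B_k \doteq T \, \one(|T| \leq k) \in \cN'$
thus satisfy $B_k\Omega \rightarrow \xi$ and $B_k^*\Omega \rightarrow -\eta$.
\end{proof}

\begin{theorem} \label{main}
Let $\omega$ be a translation invariant pure ground state of a translation
invariant finite range interaction. If $\omega$ has ballistic correlations, then
$\cM$ is the hyperfinite factor of type~III$_1$.
\end{theorem}
\begin{proof}
By assumption there are $\varphi \in C_0(0,\infty)$, scales
$L_n \rightarrow \infty$ and contractions $F_n \in \cA([L_n,\infty))$,
$G_n \in \cA((-\infty,0))$ such that
$|\langle G_n\Omega, \varphi(L_n H) F_n \Omega \rangle|$ is bounded away from
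zero. Let $F,G$ be the corresponding operators on $\bH$. In the following, limits
of sequences are taken along the ultrafilter.

\medskip \noindent
\textit{(a) The position operator.} For $r \in \RR$ let $\bM_r$ be the von
Neumann algebra generated by the bounded sequences
$A_n \in \cM_{\lfloor r L_n \rfloor}$. Let $\cG_r \subset \cK$ be the closure of
$\{ \widehat{A} : A \in \bM_r \}$ and let $P_r$ be the projection onto it. Those
$\widehat{A}$ which come from bounded sequences are dense in $\cG_r$, by
Kaplansky's theorem. The projections $P_r$ decrease with $r$. So
$X \doteq \int_0^1 \! dr \, P_r$ satisfies $0 \leq X \leq 1$ and
\begin{equation} \label{nest}
\one(X > r) \leq P_r \leq \one(X \geq r) \, , \quad 0 < r < 1 \, .
\end{equation}
Since $\widehat{F} \in \cG_1$ and, by Lemma \ref{graph},
$\Gamma \widehat{G} \perp \cG_0$, one has
\begin{equation} \label{ends}
X \widehat{F} = \widehat{F} \, , \qquad X \, \Gamma \widehat{G} = 0 \, .
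\end{equation}

\medskip \noindent
\textit{(b) The dynamics at low energies.} The sequences $f(L_n H)$ define a
representation on $\bH$ of the continuous functions $f$ on $[0,\infty)$ which
vanish at infinity. Let $E_0$ be the projection onto its essential subspace.
There is a selfadjoint operator $K \geq 0$ on $E_0\bH$ such that $f(L_nH)$ acts
as $f(K)E_0$. The sequence $e^{itL_nH}$ commutes with $E_0$ and acts on $E_0\bH$
as $e^{itK}$. We put $E \doteq E_0 \oplus \overline{E_0}$, and
$D \doteq K \oplus (-\overline{K})$ on $E\cK$. Because of $K \geq 0$, the
restriction of $\Gamma$ to $E\cK$ is related to $D$ as required in Sect.~2.

Let $\nu$ be a probability measure on $[-\ell,\ell]$, let $Y_\nu$ be the operator
on $\bH$ given by the sequence $\int \! d\nu(t) \, e^{itL_nH}$, and let
$W_\nu \doteq Y_\nu \oplus \overline{Y_\nu}$. If $A$ is given by a bounded
sequence $A_n \in \cM_{\lfloor rL_n \rfloor}$, then
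$W_\nu \widehat{A} = \widehat{A_\nu}$, where $A_\nu$ is given by
$\int \! d\nu(t) \, \alpha_{tL_n}(A_n)$. It follows from (\ref{lr}) that
$A_\nu \in \bM_{r - \ell'}$ for any $\ell' > c\ell$. Hence
$W_\nu \cG_r \subset \cG_{r - \ell'}$. The same is true for $W_\nu^*$, which
belongs to the reflected measure. In view of (\ref{nest}), the operator $W_\nu$
therefore has reach at most $c\ell$.

If $\nu$ is the uniform distribution on $[-\ell,\ell]$, then
$Y_\nu = (\sin (\ell K)/\ell K) \, E_0$. So $W_\nu \rightarrow E$ strongly as
$\ell \rightarrow 0$, while $\|[X,W_\nu]\| \leq c\ell$ by Lemma \ref{bernstein}.
Thus $X$ commutes with $E$. Taking for $\nu$ the point measure at $t$, we see
that $V(t) = e^{itD}$ has reach at most $c|t|$ with respect to the restriction of
$X$ to $E\cK$.

This restriction does not commute with all $V(t)$. To see this, extend $\varphi$
by $0$ to the negative axis. If $X$ commuted with $\varphi(D)E$, then
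(\ref{ends}) would imply
$$ 0 = \langle \Gamma \widehat{G}, \varphi(D) E \, \widehat{F} \rangle
= \lim_n \, \langle G_n \Omega, \varphi(L_nH) F_n \Omega \rangle \, , $$
contrary to our choice of $F_n,G_n$.

\medskip \noindent
\textit{(c) Approximate eigenoperators.} Let $\mu \in (-1,1)$ and
$0 < \varepsilon < 1 + \mu$. Proposition~\ref{packets} and (\ref{nest}) provide
$r$, $\delta > 0$ and a unit vector $\zeta \in \cG_{r+\delta}$ such that
$w \doteq (\Gamma - \mu)\zeta$ satisfies $\|P_{r - \delta} \, w\| < \varepsilon$.
We choose a bounded sequence $A_n \in \cM_{\lfloor (r+\delta)L_n \rfloor}$ with
$\| \widehat{A} - \zeta \| < \varepsilon$.

The vectors in the two components of $\zeta$, $w$ and $P_{r-\delta} \, w$ all
belong to the closure of $\bM_{r-\delta} \, \Omega$. So Lemma \ref{graph} applies
to $(1 - P_{r-\delta}) \, w$ and the algebra $\bM_{r-\delta}$. By the commutation
theorem and Kaplansky's theorem there is a bounded sequence
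$B_n \in \cM_{\lfloor (r-\delta)L_n \rfloor}'$ with
$\| \Gamma \widehat{B} - (1 - P_{r-\delta}) \, w \| < \varepsilon$. Altogether
$\| (\Gamma - \mu) \widehat{A} - \Gamma \widehat{B} \| < 4\varepsilon$, and hence
\begin{equation} \label{eigen}
\| \big( (1 - \mu) A - B \big) \Omega \| < 4 \varepsilon \, , \qquad
\| \big( (1 + \mu) A^* - B^* \big) \Omega \| < 4 \varepsilon \, .
\end{equation}
Furthermore, $|\langle \zeta, \Gamma \zeta \rangle - \mu|
= |\langle \zeta, P_{r-\delta} \, w \rangle| < \varepsilon$. The first component
of $\zeta$ has the squared norm $(1 + \langle \zeta, \Gamma \zeta \rangle)/2$, so
\begin{equation} \label{size}
\| A \Omega \| \geq \big( (1 + \mu - \varepsilon)/2 \big)^{1/2} - \varepsilon \, .
\end{equation}

\medskip \noindent
\textit{(d) Arbitrary vectors.} We translate $A_n$ and $B_n$ by
$-\lfloor rL_n \rfloor$. This does not affect (\ref{eigen}) and (\ref{size})
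since $\Omega$ is invariant. Keeping the notation, we then have
$A_n \in \cM_{l_n} \subset \cM$ and $B_n \in \cM_{-l_n}' \subset \cM'$ for large
$n$, with $l_n \rightarrow \infty$. So any given local operator commutes with
$A_n$ and $B_n$ for large $n$.

Let $C_n$ be a fixed linear combination of $A_n$, $B_n$ and their adjoints. The
weak limit of $C_n^* C_n$ commutes with $\cA$ and hence is a multiple of the
identity. Therefore $\lim_n \|C_n \Phi\| = \lim_n \|C_n \Omega\|$ for every unit
vector $\Phi \in \cH$, and (\ref{eigen}), (\ref{size}) hold in the limit with
$\Phi$ in place of $\Omega$. Now put $\lambda \doteq (1-\mu)/(1+\mu)$ and
$a \doteq 2 (1+\mu)^{-1/2}$. For small $\varepsilon$ and suitable $n$ the
operators $a A_n \in \cM$ and $a (1 - \mu^2)^{-1/2} B_n \in \cM'$ satisfy
(\ref{connes}), with errors bounded by $\varepsilon$ times a constant depending
only on $\mu$. Thus $\lambda \in S(\cM)$. Since $\lambda$ runs through all
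positive numbers, $\cM$ is of type~III$_1$. The hyperfinite factor of this type
is unique \cite{Ha}.
\end{proof}

The assumption is invariant under reflection of the chain, so the left half is
of type~III$_1$ as well. The operational content of the theorem is expressed by
the following corollary.

\begin{corollary} \label{operations}
Let $\omega$ be as in Theorem \ref{main}, let $\omega_1,\omega_2$ be normal
states on $\cM \otimes M_k(\CC)$, $k \in \NN$, and let $\varepsilon > 0$. There
are $n \in \NN$ and a unitary $U \in \cA([0,n]) \otimes M_k(\CC)$ such that
$\| \omega_1 \circ \Ad U - \omega_2 \| < \varepsilon$.
\end{corollary}
\begin{proof}
The factor $\cM \otimes M_k(\CC)$ is of type~III$_1$, so it contains a unitary
with this property \cite{CoSt}. By Kaplansky's theorem that unitary is a
*--strong limit of local unitaries. The inequality persists under a sufficiently
good approximation.
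\end{proof}

For $k=1$ this is the transitivity on local excitations which was discussed in
\cite{BuSt}. Taking $\omega_j = \omega \otimes \rho_j$, one sees that the state
of a probe can be changed at will by a unitary coupling to finitely many spins,
while the state of the half--chain changes arbitrarily little. This is
monopartite embezzlement in the terminology of \cite{LuStWeWi}.

\section{Scaling limits and conserved charges}

We derive in this section two sufficient conditions for ballistic correlations.
Both involve sums of local observables whose norms diverge with $L$. Such sums
are covered by the following lemma.

\begin{lemma} \label{truncation}
Suppose that $\omega$ does not have ballistic correlations. Let $Y_L$, $Y_L'$ be
selfadjoint local operators, localized in opposite half--lines whose distance is
at least $\delta L$, where $\delta > 0$. If $\omega(|Y_L|^3)$ and
$\omega(|Y_L'|^3)$ stay bounded as $L \rightarrow \infty$, then
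$\langle Y'_L \Omega, \varphi(LH) \, Y_L \Omega \rangle \rightarrow 0$ for all
$\varphi \in C_0(0,\infty)$.
\end{lemma}
\begin{proof}
Replacing $Y_L$ by $Y_L \one(|Y_L| \leq a)$ changes $Y_L\Omega$ by a vector of
squared norm at most $\omega(|Y_L|^3)/a$, and similarly for $Y_L'$. By
translation invariance, the matrix element between the truncated operators is
bounded by $a^2 \gamma_{\widetilde{\varphi}}(\delta L/2)$ for large $L$, where
$\widetilde{\varphi}(E) \doteq \varphi(2E/\delta)$. Now let
$L \rightarrow \infty$ and then $a \rightarrow \infty$.
\end{proof}

Let $O$ be a selfadjoint local operator. For real test functions $f$ with compact
support and normalization constants $Z_L > 0$ we put
$\phi_L(f) \doteq Z_L \sum_x f(x/L) \, \tau_x(O)$. The next statement applies if
these operators approximate a conformal field of dimension $\Delta$, the velocity
being $u$.

\begin{proposition} \label{conformal}
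Let $f,g$ be non--negative, non--zero test functions with supports in disjoint
closed intervals. Suppose that the third absolute moments of $\phi_L(f)$ and
$\phi_L(g)$ in the state $\omega$ stay bounded. Suppose also that, for some
$u,\Delta > 0$ and $t = 1,2$,
$$ \lim_{L \rightarrow \infty} \langle \phi_L(g) \Omega, e^{-tLH} \phi_L(f) \Omega \rangle
= \int \! dx \, dy \, \frac{g(x) f(y)}{\big( (x-y)^2 + u^2 t^2 \big)^{\Delta}} \, . $$
Then $\omega$ has ballistic correlations, and $\cM$ is of type~III$_1$.
\end{proposition}
\begin{proof}
The right hand side is strictly larger for $t=1$ than for $t=2$. Apply
Lemma~\ref{truncation} with $\varphi(E) = e^{-E} - e^{-2E}$, and then
Theorem~\ref{main}.
\end{proof}

The existence of scaling limits is hard to establish. If there is a conserved
charge, however, some bounds suffice. Let $q_x = \tau_x(q_0)$, where
$q_0 \in \cA(\{0\})$ is selfadjoint and $h$ commutes with $q_0 + \dots + q_R$.
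Subtracting a constant we may assume $\omega(q_0) = 0$. For real
$f \in C_c^\infty(\RR)$ we put $Q_L(f) \doteq \sum_x f(x/L) \, q_x$. \\[2mm]
\textbf{Definition:} The state $\omega$ has \textit{finite compressibility} if
there is a constant $\chi$ such that, for all such $f$,
\begin{equation} \label{compress}
\liminf_{L \rightarrow \infty} \ \inf \, \mathrm{sp} \big( LH + Q_L(f) \big) \geq - \chi \, \|f\|_2^2 \, .
\end{equation}
It has \textit{logarithmic fluctuations} if
\begin{equation} \label{fluct}
\limsup_{n \rightarrow \infty} \ \omega\big( (q_1 + \dots + q_n)^2 \big) / \log n > 0 \, .
\end{equation}
The first condition says that a slowly varying potential lowers the energy by at
most a multiple of the sum of its squares. Both conditions are expected to hold
in a Luttinger liquid.

\begin{theorem} \label{charge}
If $\omega$ has finite compressibility and logarithmic fluctuations, then it has
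ballistic correlations, and $\cM$ is of type~III$_1$.
\end{theorem}
\begin{proof}
We write $Y = Q_L(f)$ and $K = LH$, and we denote by $\lim$ the limit along an
arbitrary ultrafilter on the scales $L$ which tends to infinity.

\medskip \noindent
\textit{(a) Energies and moments.} Decompose $h$ into finitely many terms
$h^{(m)}$ with $[q_y,h^{(m)}] = m_y h^{(m)}$, $y = 0, \dots, R$. Charge
conservation implies $\sum_y m_y = 0$ for all terms which appear. One has
$[Y,h_x^{(m)}] = d_{x,m} \, h_x^{(m)}$, where
$d_{x,m} \doteq \sum_y m_y f((x+y)/L)$, and
$L \sum_x d_{x,m}^{\,2}$ converges to $(\sum_y y \, m_y)^2 \|f'\|_2^2$. Let $J$ be
a real function with Lipschitz constant at most $1$. Then
$$ [J(Y),[J(Y),h_x^{(m)}]] = \big( J(Y) - J(Y - d_{x,m}) \big)^2 \, h_x^{(m)} $$
has norm at most $d_{x,m}^{\,2} \|h^{(m)}\|$. Since
$\langle Z\Omega, H Z\Omega \rangle = -\frac{1}{2} \sum_x \omega([Z,[Z,h_x]])$ for
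selfadjoint local $Z$, it follows that
\begin{equation} \label{energy}
\lim \, \langle J(Y)\Omega, K J(Y) \Omega \rangle \leq C_1 \|f'\|_2^2 \, ,
\end{equation}
where $C_1$ depends only on $h$ and $q_0$.

By (\ref{compress}) one has $\pm Y \leq K + C_f$ for large $L$, with
$C_f \doteq \chi \|f\|_2^2 + 1$. Let $Y_\pm \geq 0$ be the positive and negative
parts of $Y$. Evaluating this inequality in the vectors $Y_\pm\Omega$ gives
$$ \omega(Y_\pm^3) \leq \langle Y_\pm \Omega, K Y_\pm \Omega \rangle + C_f \, \omega(Y_\pm^3)^{2/3} \, . $$
In view of (\ref{energy}), the moments $\omega(|Y|^3)$ stay bounded.

\medskip \noindent
\textit{(b) Linear response.} Let $\xi = \xi_L$ be vectors for which $\|\xi\|$ and
$\langle \xi, K \xi \rangle$ stay bounded. Then $\langle \xi, Y \xi \rangle$ stays
bounded as well. We apply (\ref{compress}) to the function $-usf$ and the vectors
$\Omega + s\xi$, where $u,s \in \RR$. Taking the limit in $L$, dividing by $s^2$
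and letting $s \rightarrow 0$, we obtain
$$ \lim \langle \xi, K \xi \rangle - 2u \lim \mathrm{Re} \langle \xi, Y\Omega \rangle
+ \chi u^2 \|f\|_2^2 \geq 0 \, . $$
Hence $(\lim \mathrm{Re} \langle \xi, Y\Omega \rangle)^2
\leq \chi \|f\|_2^2 \, \lim \langle \xi, K\xi \rangle$. The choices
$\xi = Y\Omega$ and $\xi = \one(K \leq \varepsilon) Y\Omega$ yield, respectively,
\begin{equation} \label{response}
\lim \|Y\Omega\|^2 \leq (\chi C_1)^{1/2} \|f\|_2 \|f'\|_2 \, , \qquad
\lim \| \one(K \leq \varepsilon) Y \Omega \|^2 \leq \chi \|f\|_2^2 \, \varepsilon \, .
\end{equation}

\medskip \noindent
\textit{(c) Vanishing of the fluctuations.} Suppose now that $\omega$ does not
have ballistic correlations. With $\varphi(E) \doteq e^{-E} - e^{-2E}$, consider
the symmetric bilinear form
$$ \beta(f,g) \doteq \lim \mathrm{Re} \, \langle Q_L(f) \Omega, \varphi(LH) \, Q_L(g) \Omega \rangle \, . $$
It is continuous by (\ref{response}). It is also translation invariant. For,
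shifts of $f$ by multiples of $1/L$ are implemented by lattice translations. An
additional shift by $\theta/L$, $|\theta| \leq 1$, changes $Q_L(f)\Omega$ by
$-(\theta/L) \, Q_L(f')\Omega + O(1/L)$, which tends to $0$. So $\beta$ is given
by convolution with a distribution. By (a) and Lemma~\ref{truncation},
$\beta(f,g)$ vanishes if the supports of $f$ and $g$ lie in disjoint closed
intervals. The distribution is therefore supported at the origin, and
$$ \beta(f,f) = \sum_{j=0}^{N} c_j \, \|f^{(j)}\|_2^2 $$
with constants $c_j$. If one replaces $f$ by $f(\,\cdot\,/s)$, the $j$--th term
is multiplied by $s^{1-2j}$, whereas the bound $\|f\|_2 \|f'\|_2$ in
(\ref{response}) does not change. As $s > 0$ is arbitrary, all $c_j$ vanish.

Since $\varphi$ is strictly positive on $(0,\infty)$, the spectral measure of $K$
in $Y\Omega$ has in the limit no mass on $[\varepsilon,1/\varepsilon]$. Its mass
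below $\varepsilon$ is $O(\varepsilon)$ by (\ref{response}), and its mass above
$1/\varepsilon$ is $O(\varepsilon)$ by (\ref{energy}). Thus
$\lim \|Y\Omega\| = 0$. The ultrafilter was arbitrary, so
$\omega(Q_L(f)^2) \rightarrow 0$ as $L \rightarrow \infty$, for every $f$.

\medskip \noindent
\textit{(d) Conclusion.} Let $\rho$ be the spectral measure of the translations
in the vector $q_0\Omega$, regarded as a measure on $(-\pi,\pi]$. Then
$\omega((\sum_x b_x q_x)^2) = \int \! d\rho(k) \, |\sum_x b_x e^{ikx}|^2$ for
finite real sequences $b$. We choose $f \geq 0$, $f \neq 0$, with support in
$[-1,1]$. For $|k| \leq 1/L$ and large $L$, the modulus of
$\sum_x f(x/L) e^{ikx}$ is bounded below by a positive multiple of $L$. So (c)
implies $\rho([-1/L,1/L]) = o(L^{-2})$. Decomposing the range of $k$
dyadically, one finds
\begin{equation*}
\begin{split}
\omega\big( (q_1 + \dots + q_n)^2 \big) & \leq \int \! d\rho(k) \, \min(n^2, \pi^2/k^2) \\
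& \leq \mathrm{const} \, \Big( 1 + \sum_{0 \leq j \leq \log_2 n} 4^j \rho([-2^{-j},2^{-j}]) \Big) = o(\log n) \, ,
\end{split}
\end{equation*}
in conflict with (\ref{fluct}). Hence $\omega$ has ballistic correlations, and
Theorem~\ref{main} applies.
\end{proof}

\section{The Heisenberg antiferromagnet}

We now consider spins $1/2$ with the interaction
$h_x = \mathbf{S}_x \cdot \mathbf{S}_{x+1}$ and the charge $q_x = S_x^3$. The
Hamiltonian $H_N$ on a ring of $2N$ sites has a unique ground state $\omega_N$
\cite{LiMa}, whose energy we denote by $E_N$. By uniqueness $\omega_N$ is
translation invariant, and $\omega_N(q_x) = 0$. The hypotheses of
Theorem~\ref{charge} follow from three known results, which we recall.

\medskip \noindent
\textit{Gaussian domination} \cite{DyLiSi,KeLiSh}. For real numbers $b_x$ one has
\begin{equation} \label{gauss}
H_N - E_N - \sum_x b_x (S_x^3 + S_{x+1}^3) + \frac{1}{2} \sum_x b_x^2 \geq 0 \, .
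\end{equation}
In \cite{KeLiSh} this is proved for $\sum_x (-1)^x b_x = 0$. That restriction is
immaterial: removing the alternating component of $b$ leaves the linear term
unchanged and does not increase the quadratic one.

\medskip \noindent
\textit{The loop representation} \cite{AiNa}, cf.\ also \cite{AiDuWa}. The
operator $1/2 - 2h_x$ is twice the projection onto the singlet. Expanding
$e^{-\beta H_N}$ in these operators, between products of singlets, one obtains a
random family of non--crossing loops on a cylinder. They consist of vertical
segments over the sites and of horizontal jumps between neighbors. Their law is
that of the interfaces between primal and dual clusters in the self--dual
continuous time random--cluster model with cluster weight $4$. The ground state
arises in the limit $\beta \rightarrow \infty$. We need two properties of this
representation.

(L1) \ The imaginary time correlation function of local operators $A,B$ is the
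expectation of a bounded function of the loops through their sites. If no loop
meets both sets of sites, this function is the product of the functions which
represent $A$ and $B$ separately.

(L2) \ Given the loops, the values of $S_x^3$ at time $0$ are obtained as
follows. One orients the loops independently and with equal probabilities, and
puts $S_x^3 = \pm 1/2$ according to whether the loop passes $(x,0)$ upwards or
downwards.

\medskip \noindent
\textit{The critical random--cluster model} \cite[Thms.~1.1 and 1.5]{DuLiMa},
extending \cite{DuSiTa} to continuous time. At the self--dual point with cluster
weight $4$, the free and wired infinite volume measures coincide, and all primal
and dual clusters are almost surely finite. Moreover, the probabilities of primal
and dual crossings of large rectangles of fixed shape are bounded below,
uniformly in the size and in the boundary conditions imposed at a proportional
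distance.

\medskip
We denote this infinite volume measure by ${\mathbb P}$. By the standard
comparison of boundary conditions, the measures on the cylinders converge locally
to ${\mathbb P}$, and ${\mathbb P}$ is mixing under time translations.

\begin{lemma} \label{heisenberg}
The states $\omega_N$ converge to a translation invariant pure ground state
$\omega$. It has finite compressibility and logarithmic fluctuations.
\end{lemma}
\begin{proof}
All loops are ${\mathbb P}$--almost surely finite. So the functions in (L1) are
determined by the configuration in a large box, up to an event of small
probability. Hence the states $\omega_N$ and their imaginary time correlation
functions converge, and the limits are given by (L1) with the measure
${\mathbb P}$. The limit state $\omega$ is a translation invariant ground state.
The dynamics of the rings converge in norm on local operators, so the spectral
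measures of $H_N - E_N$ in locally generated vectors converge weakly to those of
$H$. The limiting correlation functions are therefore
$\langle A\Omega, e^{-tH} B\Omega \rangle$.

As $t \rightarrow \infty$, the probability that a loop meets both the sites of
$B$ at time $0$ and those of $A$ at time $t$ tends to zero. By (L1) and mixing,
$\langle A\Omega, e^{-tH} B\Omega \rangle \rightarrow \overline{\omega(A)} \, \omega(B)$.
Thus the kernel of $H$ is $\CC \, \Omega$, and this implies that the ground state
$\omega$ is pure \cite[Prop.~5.3.19]{BrRo}.

Next, we evaluate (\ref{gauss}) in the vectors obtained by applying local
operators to the ground state, and let $N \rightarrow \infty$. The vectors
$A\Omega$, $A$ local, form a core for $H$. So (\ref{gauss}) holds with $H$ in
place of $H_N - E_N$ for all finite sequences $b$. We choose
$b_x = - f((x + 1/2)/L)/2L$ and multiply by $L$. The linear term then equals
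$Q_L(f)$ up to an operator of norm $O(1/L)$, and the quadratic term converges to
$\|f\|_2^2/8$. This gives (\ref{compress}) with $\chi = 1/8$.

Finally, by (L2) each loop contributes to $S_1^3 + \dots + S_n^3$ one half of its
signed number of crossings of the segment from $(1/2,0)$ to $(n + 1/2,0)$. This
number is $\pm 1$ if the loop surrounds exactly one of the end points, and $0$
otherwise. Since the orientations are independent,
$4 \, \omega((S_1^3 + \dots + S_n^3)^2)$ is the expected number of loops which
surround exactly one end point. Consider the annulus about $(1/2,0)$ with radii
$16^j$ and $16^{j+1}$. By the crossing estimates it contains a primal circuit and
a dual circuit around the center with a probability which is bounded below for
large $j$. In that event it also contains a loop around the center, separating
the two circuits. Summing over the annuli with $16^{j+1} < n$, we see that the
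expected number is at least a positive multiple of $\log n$ for large $n$.
\end{proof}

Combining this lemma with Theorem \ref{charge} we arrive at the following result.

\begin{theorem} \label{afm}
Let $\omega$ be the ground state of the spin--$1/2$ Heisenberg antiferromagnetic
chain, obtained as the limit of the ground states of even rings. The observables
of a half--line generate the hyperfinite factor of type~III$_1$ in its GNS
representation. In particular, Corollary \ref{operations} applies to this state.
\end{theorem}

\section{Summary and outlook}

We have shown that the type~III$_1$ property of a half--chain follows from a
single feature of the local excitations of the ground state: their correlations
across large distances involve energies which are inversely proportional to the
distance. No symmetry beyond translation invariance is needed. So the
transitivity of local operations, previously established for critical free
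fermions, is a general consequence of linear dispersion. We have verified the
condition for the Heisenberg antiferromagnet. For other chains with a conserved
charge it reduces to the two static bounds (\ref{compress}) and (\ref{fluct}).

Some questions are not settled by these results. Our condition is sufficient, and
we do not claim that it is necessary. It would be of interest to know which types
can occur if the dynamical exponent exceeds one. Next, we have worked with the
commutant $\cM'$ and have not shown that it is generated by the observables of
the left half--line. If this form of Haag duality holds, then the results of
\cite{LuStWeWi} turn Corollary~\ref{operations} into the statement that the two
halves of the chain form a universal embezzler. Finally, the uniform bound
(\ref{lr}) depends on the finiteness of the boundary. Proposition~\ref{packets}
does not refer to the dimension, however, and it may be of use for cones and
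half--spaces in systems with Goldstone modes.

\begin{thebibliography}{99}
\small

\bibitem{AiDuWa} M. Aizenman, H. Duminil-Copin and S. Warzel, Dimerization and
N\'eel order in different quantum spin chains through a shared loop
representation, Ann. Henri Poincar\'e \textbf{21} (2020) 2737--2774.

\bibitem{AiNa} M. Aizenman and B. Nachtergaele, Geometric aspects of quantum spin
states, Commun. Math. Phys. \textbf{164} (1994) 17--63.

\bibitem{AnHa} H. Ando and U. Haagerup, Ultraproducts of von Neumann algebras,
J. Funct. Anal. \textbf{266} (2014) 6842--6913.

\bibitem{BrRo} O. Bratteli and D.W. Robinson, \textit{Operator Algebras and
Quantum Statistical Mechanics 2}, second edition, Springer 1997.

\bibitem{BuSt} D. Buchholz and E. St{\o}rmer, Superposition, transition
probabilities and primitive observables in infinite quantum systems, Commun.
Math. Phys. \textbf{339} (2015) 309--325.

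\bibitem{BuVe} D. Buchholz and R. Verch, Scaling algebras and renormalization
group in algebraic quantum field theory, Rev. Math. Phys. \textbf{7} (1995)
1195--1239.

\bibitem{Co} A. Connes, Une classification des facteurs de type III, Ann. Sci.
\'Ecole Norm. Sup. \textbf{6} (1973) 133--252.

\bibitem{CoHaSt} A. Connes, U. Haagerup and E. St{\o}rmer, Diameters of state
spaces of type III factors, Lecture Notes in Math. \textbf{1132}, Springer 1985,
91--116.

\bibitem{CoSt} A. Connes and E. St{\o}rmer, Homogeneity of the state space of
factors of type III$_1$, J. Funct. Anal. \textbf{28} (1978) 187--196.

\bibitem{Dr} W. Driessler, Comments on lightlike translations and applications in
relativistic quantum field theory, Commun. Math. Phys. \textbf{44} (1975)
133--141.

\bibitem{DuLiMa} H. Duminil-Copin, J.-H. Li and I. Manolescu, Universality for
the random-cluster model on isoradial graphs, Electron. J. Probab. \textbf{23}
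(2018), no. 96.

\bibitem{DuSiTa} H. Duminil-Copin, V. Sidoravicius and V. Tassion, Continuity of
the phase transition for planar random-cluster and Potts models with
$1 \leq q \leq 4$, Commun. Math. Phys. \textbf{349} (2017) 47--107.

\bibitem{DyLiSi} F.J. Dyson, E.H. Lieb and B. Simon, Phase transitions in quantum
spin systems with isotropic and nonisotropic interactions, J. Stat. Phys.
\textbf{18} (1978) 335--383.

\bibitem{Fr} K. Fredenhagen, On the modular structure of local algebras of
observables, Commun. Math. Phys. \textbf{97} (1985) 79--89.

\bibitem{Ha} U. Haagerup, Connes' bicentralizer problem and uniqueness of the
injective factor of type III$_1$, Acta Math. \textbf{158} (1987) 95--148.

\bibitem{KeLiSh} T. Kennedy, E.H. Lieb and B.S. Shastry, Existence of N\'eel
order in some spin-1/2 Heisenberg antiferromagnets, J. Stat. Phys. \textbf{53}
(1988) 1019--1030.

\bibitem{KeMaScWe} M. Keyl, T. Matsui, D. Schlingemann and R.F. Werner,
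Entanglement, Haag-duality and type properties of infinite quantum spin chains,
Rev. Math. Phys. \textbf{18} (2006) 935--970.

\bibitem{KoPi} W. Koppelman and J.D. Pincus, Spectral representations for finite
Hilbert transformations, Math. Z. \textbf{71} (1959) 399--407.

\bibitem{LiMa} E. Lieb and D. Mattis, Ordering energy levels of interacting spin
systems, J. Math. Phys. \textbf{3} (1962) 749--751.

\bibitem{LiRo} E.H. Lieb and D.W. Robinson, The finite group velocity of quantum
spin systems, Commun. Math. Phys. \textbf{28} (1972) 251--257.

\bibitem{Lo} R. Longo, Notes on algebraic invariants for non-commutative
dynamical systems, Commun. Math. Phys. \textbf{69} (1979) 195--207.

\bibitem{LuStWeWi} L. van Luijk, A. Stottmeister, R.F. Werner and H. Wilming,
Embezzlement of entanglement, quantum fields, and the classification of von
Neumann algebras, arXiv:2401.07299.

\bibitem{LuStWi} L. van Luijk, A. Stottmeister and H. Wilming, Critical fermions
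are universal embezzlers, Nature Phys. \textbf{21} (2025).

\bibitem{Ma1} T. Matsui, The split property and the symmetry breaking of the
quantum spin chain, Commun. Math. Phys. \textbf{218} (2001) 393--416.

\bibitem{Ma2} T. Matsui, Boundedness of entanglement entropy and split property
of quantum spin chains, Rev. Math. Phys. \textbf{25} (2013) 1350017.

\bibitem{NaOgSi} B. Nachtergaele, Y. Ogata and R. Sims, Propagation of
correlations in quantum lattice systems, J. Stat. Phys. \textbf{124} (2006)
1--13.

\bibitem{Ra} Y. Raynaud, On ultrapowers of non commutative $L_p$ spaces, J.
Operator Theory \textbf{48} (2002) 41--68.

\end{thebibliography}

\end{document}
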